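# The Frobenius property for endpoint filling in cubical sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Models of homotopy type theory on cube categories with finite products obtain dependent function types in one of two ways. Either the cubes have connections, or open boxes are required to be fillable from every point of the interval rather than only from its endpoints. We determine when this is necessary. For cartesian cubical sets we show that the uniform Kan fibrations defined by endpoint filling are not closed under pushforward if boxes are built from faces. If boxes may also contain diagonals, closure under pushforward is equivalent to the law of excluded middle; classically, the biased and the unbiased fibrations then coincide. For a general cube category we give an equational condition on the interval which yields a constructive proof of closure, and in whose absence closure implies excluded middle.

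## 1. Introduction

This paper is about the Kan condition for cubical sets, and about how much of it is needed to interpret dependent function types. To explain the issue, let $I$ be the interval and let $C\subseteq D$ be a *cofibration*, that is, an inclusion from some specified class. A point $r$ of $I$ determines an *open box*
$$C\times I\ \cup\ D\times\{r\}\ \subseteq\ D\times I .$$
There are two natural conditions to impose on a map of cubical sets:

1. It lifts against the boxes for which $r$ is an endpoint $0$ or $1$.
2. It lifts against the boxes for which $r$ is an arbitrary map $D\to I$, with $D\times\{r\}$ read as the graph of $r$.

Following Awodey [3], these maps are called *biased* and *unbiased* fibrations. The first condition is the uniform version of Kan's original one.

In a model of type theory the fibrations interpret dependent types, and $\Pi$-types require that they be closed under pushforward along fibrations. By adjointness this is equivalent to the *Frobenius property*: the maps which lift against fibrations are stable under pullback along fibrations [14, 18].

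The Frobenius property is known for biased fibrations when the cubes have *connections*, which are operations like minimum and maximum on the interval [9, 11, 14]. The *cartesian* cubes have only faces, degeneracies, symmetries and diagonals. On these, Awodey [2] used biased fibrations to interpret identity types. The models with $\Pi$-types, however, use the unbiased condition proposed by Coquand [12], or a weak form of it [1, 3, 8], and so do the categorical proofs of the Frobenius property [3, 4, 15]. This leaves the question whether the original Kan condition would have sufficed. To our knowledge neither a proof nor a counterexample has been given.

Our main contribution is an answer to this question. It depends on the cofibrations and on the ambient logic.

1. If cofibrations are built from faces, the Frobenius property for cartesian cubical sets is **false** (Theorem 15). In particular, the uniform Kan fibrations of [2] are not closed under $\Pi$-types.
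2. If diagonals are also cofibrations, as in [1, 3], the Frobenius property is **equivalent to excluded middle** (Theorem 19). So is the statement that every biased fibration is unbiased.
3. For an arbitrary cube category there is a condition on terms, the *return property*, which implies the Frobenius property constructively (Theorem 11). If it fails, the Frobenius property implies excluded middle (Theorem 16).

We proceed in steps. In Section 2 we recall the definitions and transpose the Frobenius property into a statement about transport from a variable point of the interval. In Section 3 we construct such a transport from the return property. In Section 4 we introduce fibrations whose elements record how they have been transported, and use them to refute the Frobenius property for face cofibrations. Section 5 refines this construction to derive excluded middle, and Section 6 proves the converse for cartesian cubes.

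## 2. The Frobenius equivalence for cubical fibrations

In this section we fix our setting and collect several equivalent forms of the Frobenius property. The techniques are familiar from [1, 8, 14], but we include proofs because we cannot assume connections or unbiased filling.

We work in intuitionistic set theory IZF, without choice. By *excluded middle* we mean that $P\vee\neg P$ holds for every proposition $P$.

### 2.1. Cubes and cofibrations

**Definition 1.** A *cube category* is a category $\square$ with finite products whose objects are the powers $I^n$ of an object $I$, such that each set $\square(I^n,I)$ has decidable equality and there are exactly two maps $0,1\colon I^0\to I$.

We call maps $I^n\to I$ *terms* in $n$ variables. A *cubical set* is a presheaf on $\square$, and we identify cubes with representables. An element $g\in\Gamma(X)$ is said to be *at stage* $X$, and its restriction along $f\colon X'\to X$ is written $gf$. For $\gamma\in\Gamma(X\times I)$ we abbreviate $\gamma(f\times I)$ to $\gamma f$.

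**Example 2.** In the *cartesian* cube category the only terms are $0$, $1$ and the variables. In the cartesian cube category *with reversal* there are also terms $\neg x$, with $\neg\neg x=x$ and $\neg0=1$. We call these two the *basic* cube categories, and we call $x$ and $\neg x$ *literals* in $x$. Other examples are given by the theories of bounded semilattices, distributive lattices, De Morgan algebras and Boolean algebras; see [6].

A sieve is *decidable* if membership in it is. For terms $t,t'$ on $X$ we write $(t=t')$ for the decidable sieve of maps $f$ with $tf=t'f$.

**Definition 3.** A *cofibration classifier* is a presheaf $\Phi$ of decidable sieves which contains all sieves $(t=0)$ and $(t=1)$ and is closed under binary unions. It *has diagonals* if it contains all sieves $(t=t')$. The *face classifier* is generated by the sieves $(t=0)$ and $(t=1)$ under finite unions and intersections.

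From now on we fix $\square$ and $\Phi$.

### 2.2. Lifting

We use the internal language of cubical sets, as in [16], so that every construction made in it is natural in the stage. Let $A$ be a family over $\Gamma$, with total space $\Gamma.A$. A *line* is a map $\gamma\colon I\to\Gamma$, and a *section over* $\gamma$ is an element of $\prod_z A(\gamma z)$.

**Definition 4.** A *filling problem from* $r\in I$ consists of a line $\gamma$, an element $\varphi\in\Phi$, and elements $u(z)\in A(\gamma z)$ defined when $\varphi\vee z=r$. A *solution* is a section over $\gamma$ extending $u$.

A *fibration structure* on $A$ is an operation solving all problems from $0$ and from $1$, and $A$ is a *fibration* if it admits one. It is an *unbiased fibration* if there is an operation solving all problems from all $r\in I$. A structure is *normal* if the solution is constant whenever $\gamma$ and $u$ do not depend on $z$.

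So "fibration" will always mean biased fibration, and the letter $e$ will always denote an endpoint. Fibrations are stable under pullback.

We will also need the external form of this definition. A problem from $e$ at stage $X$ consists of $\gamma\in\Gamma(X\times I)$, $\varphi\in\Phi(X)$, and a natural family of elements $u(f,t)$ over $\gamma(f,t)$. This family is indexed by the maps $f\colon X'\to X$ and terms $t\in I(X')$ with $f\in\varphi$ or $t=e$. A structure assigns to such a problem and a term $t\in I(X)$ an element $v$ over $\gamma(\mathrm{id},t)$. It does so naturally in $X$, and $v=u(\mathrm{id},t)$ if $\mathrm{id}\in\varphi$ or $t=e$.

A *box* is an inclusion
$$\{(d,z)\mid \varphi(d)\vee z=e\}\subseteq D\times I,$$
where $D$ is a cubical set and $\varphi\colon D\to\Phi$. A family is a fibration if and only if its projection has the right lifting property against all boxes; for the "if" direction, let $D$ be the cubical set of filling problems from $e$. A map is *anodyne* if it has the left lifting property against all fibrations.

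Two special cases of filling will recur.

- Taking $\varphi=\bot$, any $a\in A(\gamma e)$ extends to a section over $\gamma$, its *lift from* $e$.
- Take $\gamma$ constant at $g$. Given $a\in A(g)$ and, when $\varphi$ holds, a map $p\colon I\to A(g)$ with $p(0)=a$, we can fill from $0$ and evaluate at $1$. The result $\mathsf{hcom}[\varphi\mapsto p]\,a$ equals $p(1)$ when $\varphi$ holds.

For $a,b\in A(g)$, let $a\sim b$ be the type of *paths*, that is, maps $p\colon I\to A(g)$ with $p(0)=a$ and $p(1)=b$. These form a family $\mathsf{Path}\,A$ over the cubical set of triples $(g,a,b)$.

**Lemma 5.** *A fibration structure on $A$ induces one on $\mathsf{Path}\,A$.*

*Proof.* Consider a problem with line $(\gamma,a,b)$ and data $\varphi,u$. For each $k\in I$, solve the problem for $A$ over $\gamma$ with cofibration $\varphi\vee k=0\vee k=1$. Its data are $u(z)(k)$ when $\varphi\vee z=e$, $a(z)$ when $k=0$, and $b(z)$ when $k=1$. $\square$

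In particular, if two sections $\sigma,\tau$ over a line agree at $0$, then lifting the constant path gives paths $\sigma(z)\sim\tau(z)$ for all $z$.

### 2.3. Frobenius equivalence

**Definition 6.** The pair $(\square,\Phi)$ has the *Frobenius property* if the pullback of an anodyne map along a fibration is anodyne.

A *weak coercion* for a family $A$ is an operation which assigns to a line $\gamma$, a point $r\in I$ and an element $a\in A(\gamma r)$ a section $\sigma$ over $\gamma$ and a path $\sigma(r)\sim a$. A *coercion* is an operation which assigns to the same data a section with $\sigma(r)=a$.

**Theorem 7.** *The following are equivalent.*

1. *The Frobenius property holds.*
2. *If $A$ over $\Gamma$ and $B$ over $\Gamma.A$ are fibrations, then so is $\prod_AB$.*
3. *If $A$ and $B$ over $\Gamma$ are fibrations, then so is $A\to B$.*
4. *Every fibration has a weak coercion.*

*Proof.* (1) ⇔ (2). This is the Frobenius equivalence of [14] and [18, Section 2]. Since fibrations are stable under pullback, a map $U\to V$ is anodyne precisely when sections of fibrations over $V$ extend along it. For $A$ over $V$ and $B$ over $V.A$, the adjunction between pullback and pushforward identifies extension problems for $B$ along $U.A\to V.A$ with extension problems for $\prod_AB$ along $U\to V$. Hence (2) implies (1). For the converse, take $U\to V$ to be a box over $\Gamma$ and use that $\prod$ commutes with pullback.

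(2) ⇒ (3) is a special case.

(3) ⇒ (4). Over the cubical set of pairs $(\gamma,z)$, the families $A(\gamma z)\to A(\gamma0)$ and $A(\gamma z)\to A(\gamma z)$ are fibrations. Lifting from $0$ in $A$ gives maps $f_z\colon A(\gamma0)\to A(\gamma z)$ with $f_0=\mathrm{id}$. Lifting the identity in the first family gives maps $g_z\colon A(\gamma z)\to A(\gamma 0)$ with $g_0=\mathrm{id}$.

The sections $f_zg_z$ and $\mathrm{id}$ of the second family agree at $0$, so Lemma 5 gives paths $f_zg_z\sim\mathrm{id}$. Given $a\in A(\gamma r)$, put $\sigma(z)=f_z(g_ra)$ and evaluate the path for $z=r$ at $a$.

(4) ⇒ (2). We argue as in [8]. Let $(\gamma,\varphi,u)$ be a problem from $e$ for $\prod_AB$, and let $t\in I$ and $a\in A(\gamma t)$. Weak coercion gives a section $\sigma$ and a path $p\colon\sigma(t)\sim a$. Filling in $B$ along $z\mapsto(\gamma z,\sigma z)$ gives a section $b$ with $b(z)=u(z)(\sigma z)$ when $\varphi\vee z=e$.

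Now fill in $B$ from $0$ along $k\mapsto(\gamma t,p(k))$, with cofibration $\varphi\vee t=e$. Use the data $b(t)$ at $k=0$ and $u(t)(p(k))$ on the cofibration. Let $v(t)(a)$ be the value at $k=1$. It equals $u(t)(a)$ when $\varphi\vee t=e$, so $v$ is a solution. $\square$

When $\Phi$ has diagonals we can say more, using the following *correction*. Let $\sigma$ be a section over $\gamma$ and let $r\in I$. Suppose that, when $\varphi$ holds, we have a section $u$ and paths $H(z)\colon\sigma(z)\sim u(z)$ with $H(r)$ constant. Then
$$v(z)=\mathsf{hcom}\,[\,\varphi\mapsto H(z),\ \ z=r\mapsto \text{the constant path at }\sigma(z)\,]\ \sigma(z)\tag{2.1}$$
satisfies $v(r)=\sigma(r)$, and $v=u$ when $\varphi$ holds.

**Proposition 8.** *If $\Phi$ has diagonals, the Frobenius property holds if and only if every fibration has a coercion, if and only if every fibration is unbiased.*

*Proof.* A weak coercion $(\sigma,p)$ yields the coercion $z\mapsto\mathsf{hcom}[z=r\mapsto p]\,\sigma(z)$. So the first equivalence follows from Theorem 7.

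An unbiased fibration has a coercion, by taking $\varphi=\bot$. Conversely, suppose $A$ and $\mathsf{Path}\,A$ have coercions, and let $(\gamma,\varphi,u)$ be a problem from $r$. Let $\sigma$ be the coercion of $u(r)$. When $\varphi$ holds, coercion of the constant path at $r$ gives paths $H(z)\colon\sigma(z)\sim u(z)$ with $H(r)$ constant. Then (2.1) is a solution. $\square$

## 3. The Frobenius property for cubes with a return

Theorem 7 asks us to move elements away from a variable point of the interval, whereas filling starts at an endpoint. We may, however, reparametrise the line before we fill. The next definition describes what can be reached in this way.

**Definition 9.** For terms $r,s$ at stage $X$, write $r\to s$ if there are a term $\lambda$ on $X\times I$, an endpoint $e$ and a term $t$ on $X$ with $\lambda(e)=r$ and $\lambda(t)=s$. Let $\rightsquigarrow$ be the reflexive transitive closure of $\to$. We say that $\square$ has the *return property* if $x\rightsquigarrow0$, where $x$ is the variable at stage $I$.

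**Example 10.** We always have $1\to0$, using $\lambda=z$. A single connection gives the return property, using $\lambda=x\wedge z$ or $\lambda=x\vee z$.

The theory of affine functions over $\mathbb F_2$ has no connection, but it has the return property: take $\lambda=x+z$, $e=0$ and $t=x$.

The basic cube categories do not have the return property, because there $\lambda(e)=x$ forces $\lambda=x$.

**Theorem 11.** *If $\square$ has the return property, then $(\square,\Phi)$ has the Frobenius property for every $\Phi$.*

*Proof.* Fix a chain $x=r_0\to\dots\to r_m=0$, witnessed by $\lambda_j,e_j,t_j$ for $1\le j\le m$. Substituting any $r\in I$ for $x$ gives a chain from $r$ to $0$.

Let $B$ be a fibration, $\beta$ a line in its base, and $r,s\in I$. We obtain a map $B(\beta r)\to B(\beta s)$ as follows. For $j=1,\dots,m$, lift along $\beta\lambda_j$ from $e_j$ and evaluate at $t_j$. Then lift along $\beta$ from $0$ and evaluate at $s$. For $B=\mathsf{Path}\,A$, this gives:

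> $(\ast)$ If two sections of a fibration $A$ over a line are joined by a path at one point of $I$, then they are joined by a path at every point.

Now let $a\in A(\gamma r)$, and use the chain from $r$ to $0$. Put $a_0=a$. Let $\tau_j$ be the lift of $a_{j-1}$ along $\gamma\lambda_j$ from $e_j$, and put $a_j=\tau_j(t_j)\in A(\gamma r_j)$. Let $\sigma$ be the lift of $a_m$ along $\gamma$ from $0$.

We construct paths $\sigma(r_j)\sim a_j$ by descending induction on $j$. For $j=m$ we take the constant path. A path $\sigma(r_j)\sim a_j$ joins the sections $\sigma\lambda_j$ and $\tau_j$ at $t_j$. By $(\ast)$ we get a path joining them at $e_j$, which is a path $\sigma(r_{j-1})\sim a_{j-1}$.

For $j=0$ we have $\sigma(r)\sim a$. So $A$ has a weak coercion, and Theorem 7 applies. $\square$

## 4. The Frobenius property for face cofibrations

We turn to the negative results. Both use the same base, so we describe it for an arbitrary cube category before specialising.

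### 4.1. Walks

The base is built from two squares glued along their diagonals. For use in Section 5, we let the squares collapse onto the diagonal when a given proposition holds.

**Definition 12.** For a proposition $P$, let $L_P(X)$ be the set of triples $(r,w,\varepsilon)\in I(X)\times I(X)\times\{+,-\}$ modulo the following equivalence relation. We identify $(r,w,\varepsilon)$ and $(r',w',\varepsilon')$ when $r=r'$ and
$$P\ \vee\ \big(w=w'\wedge(\varepsilon=\varepsilon'\vee w=r)\big).$$
We write $[r,w,\varepsilon]$ for the class and call $\varepsilon$ the *sign* of the representative. We put $\Gamma_P=L_P\times I$.

The first coordinate is a well-defined map $r\colon L_P\to I$. On $L_\bot$ the second coordinate is well defined too, and so is the sign of an element with $w\ne r$.

Let $x,x'$ be the variables at stage $I^2$, let $\delta\colon I\to I^2$ be the diagonal, and let $\pi\colon I^2\to I$ be the first projection. We single out the elements
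$$\ell^\pm=[x,x',\pm]\in L_P(I^2),\qquad \ell^0=\ell^+\delta=\ell^-\delta\in L_P(I).$$

**Definition 13.** A *walk* at stage $X$ consists of an element $\ell\in L_P(X)$ and a list of *steps* $(e_j,\gamma_j,t_j)$ for $1\le j\le m$, where $m\ge0$. Here $\gamma_j\in\Gamma_P(X\times I)$ and $t_j\in I(X)$, and we require
$$\gamma_1(e_1)=(\ell,r(\ell)),\qquad\gamma_{j+1}(e_{j+1})=\gamma_j(t_j).$$
The walk *ends* at $\gamma_m(t_m)$, or at $(\ell,r(\ell))$ if $m=0$. Walks form a cubical set $W_P$, which lies over $\Gamma_P$ by taking ends.

**Lemma 14.** *Let $E$ be a family over $\Gamma_P$ with a map $W_P\to E$ over $\Gamma_P$. Suppose that the family*
$$F(\ell,y)=\big(E(\ell,y)\to E(\ell,0)\big)$$
*lifts against the box $L_P\times\{0\}\subseteq\Gamma_P$. Then there is a natural choice of elements $s(\ell)\in E(\ell,0)$. The hypothesis on $F$ holds if $E$ is a fibration and the Frobenius property holds.*

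*Proof.* The identity maps form a section of $F$ over $L_P\times\{0\}$. Extend it to $\Gamma_P$, and apply its value at $(\ell,r(\ell))$ to the image of the empty walk at $\ell$. The last claim is Theorem 7(3). $\square$

### 4.2. A counterexample

**Theorem 15.** *Let $\square$ be basic and let $\Phi$ be the face classifier. There is a normal fibration $E$ over $\Gamma_\bot$ for which the family $F$ of Lemma 14 does not lift against $L_\bot\times\{0\}\subseteq\Gamma_\bot$. In particular, the Frobenius property fails.*

*Proof.* Call a map of cubes *constant-free* if none of its components is $0$ or $1$. If $h$ is constant-free, then $th=e$ if and only if $t=e$. Hence, for $\varphi\in\Phi$, we have $fh\in\varphi$ if and only if $f\in\varphi$.

*The family.* An element of $E$ over $g\in\Gamma_\bot(X)$ is a function $c$ which assigns to each $f\colon X'\to X$ a walk $c_f$ ending at $gf$, such that
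$$c_{fh}=c_fh\quad\text{for all constant-free }h.$$
Restriction is given by $(cf)_{f'}=c_{ff'}$. Sending a walk to the family of its restrictions defines $W_\bot\to E$.

*The fibration structure.* Let $(\gamma,\varphi,u)$ be a problem from $e$ at stage $X$, and let $t\in I(X)$. Write $z$ for the variable of the line $\gamma$. We define $v_f$ by cases.

- If $f\in\varphi$ or $tf=e$, then $v_f=u(f,tf)_{\mathrm{id}}$.
- Otherwise, if $\gamma f$ does not depend on $z$, then $v_f=u(f,e)_{\mathrm{id}}$.
- Otherwise, $v_f$ is the walk $u(f,e)_{\mathrm{id}}$ followed by the step $(e,\gamma f,tf)$.

The line $\gamma f$ depends on $z$ exactly when one of its three coordinates is a literal in $z$. So the cases are decidable, and $f$ and $fh$ fall under the same case when $h$ is constant-free. Naturality of $u$ then gives $v_{fh}=v_fh$.

The operation is natural in $X$, because $v_f$ depends only on the restrictions of the problem and of $t$ along $f$. It extends $u$ by the first case, and it is normal by the first two cases.

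*The obstruction.* Suppose there is an $s$ as in Lemma 14, and put $c^\pm=s(\ell^\pm)_{\mathrm{id}}$. Since $\delta$ is constant-free,
$$c^+\delta=s(\ell^0)_{\mathrm{id}}=c^-\delta.$$
Call a step *moving* if its component in $L_\bot$ depends on $z$. This property is preserved and reflected by restriction along $\delta$.

Suppose $c^+$ has no moving step. Then it starts at $(\ell^+,x)$. By Example 10 its last coordinate remains $x$ throughout, which is impossible because $c^+$ ends at $(\ell^+,0)$.

So $c^+$ has a last moving step, say with component $[\rho,w,\varepsilon]$ and parameter $t$. We have $[\rho(t),w(t),\varepsilon]=[x,x',+]$, and hence $\varepsilon=+$. At least one of $\rho,w$ is a literal in $z$. They cannot both be, since $t$ is not a literal in both $x$ and $x'$. Therefore $\rho\delta\neq w\delta$, and the last moving step of $c^+\delta$ has the well-defined sign $+$.

By symmetry, the last moving step of $c^-\delta$ has the well-defined sign $-$. This contradicts $c^+\delta=c^-\delta$. $\square$

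The boxes of [2] are special cases of boxes for the face classifier. Moreover, the uniform path lifting required there gives lifts against $D\times\{0\}\subseteq D\times I$ for every $D$. Hence the uniform Kan fibrations of [2] are not closed under function types, whether or not one asks for normality.

## 5. The Frobenius property and excluded middle

The fibration of the previous section cannot fill boxes which contain a diagonal, since its elements are required to be natural along $\delta$. We now let each element specify a sieve on which naturality may fail. Collapsing the squares will force the diagonal out of this sieve. The goal is the following result, for arbitrary $\square$ and $\Phi$.

**Theorem 16.** *Suppose that $(\square,\Phi)$ has the Frobenius property, and let $P$ be a proposition. Then $P$ holds, or $\neg P$ holds, or $\square$ has the return property.*

### 5.1. Labelled walks

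A *label* over $g\in\Gamma_P(X)$ is a pair $(c,\psi)$, where $c$ is a walk ending at $g$ and $\psi$ is a decidable sieve on $X$ with $\mathrm{id}\notin\psi$.

We define a family $E_P$ over $\Gamma_P$. An element over $g\in\Gamma_P(X)$ assigns to each $f\colon X'\to X$ a label $(c_f,\psi_f)$ over $gf$, such that
$$(c_{fh},\psi_{fh})=(c_fh,\ h^*\psi_f)\quad\text{whenever }h\notin\psi_f.\tag{5.1}$$
Restriction is defined as before. Using empty sieves we obtain a map $W_P\to E_P$.

**Lemma 17.** *The family $E_P$ is a fibration.*

*Proof.* Let $(\gamma,\varphi,u)$ be a problem from $e$ at stage $X$, and let $t\in I(X)$. We define the label of $v$ at $f$ by a decidable case distinction.

Suppose $f\in\varphi$ or $tf=e$. Then we take the label of $u(f,tf)$ at the identity. Every $fh$ falls under this case too, and receives the label of $u(f,tf)$ at $h$. So (5.1) is inherited from $u(f,tf)$.

Otherwise, let $(c,\psi)$ be the label of $u(f,e)$ at the identity. We take the walk $c$ followed by $(e,\gamma f,tf)$, together with the sieve
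$$\psi\ \cup\ f^*\varphi\ \cup\ (tf=e).$$
This sieve is decidable and does not contain the identity. If $h$ lies outside it, then $fh$ also falls under the second case, and the label of $u(fh,e)$ at the identity is $(ch,h^*\psi)$. This gives (5.1).

The label at $f$ depends only on the restrictions of the problem and of $t$ along $f$, so the operation is natural. It extends $u$ by the first case. $\square$

### 5.2. Extracting a return

Call a walk at stage $I^2$ *tame* if, in each of its steps, the parameter $t_j$ and the term $r(\gamma_j)$ are unchanged by substituting $x$ for $x'$. Here $r(\gamma_j)$ is the first coordinate of $\gamma_j$. Tameness is decidable, whatever $P$ is.

**Lemma 18.** *Suppose that $W_\bot$ contains tame walks $c^+$ and $c^-$, ending at $(\ell^+,0)$ and $(\ell^-,0)$ respectively, with $c^+\delta=c^-\delta$. Then $\square$ has the return property.*

*Proof.* Choose representatives $\gamma_j=([\rho_j,w_j,\varepsilon_j],\eta_j)$ for the steps of $c^+$, where $\rho_j,w_j,\eta_j$ are terms in $x,x',z$. There are $m\ge1$ steps, since $x\ne0$. Put
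$$b_j(x,x')=w_j(x,x',e_j)\quad(1\le j\le m),\qquad b_{m+1}=x'.$$
Then $w_j(x,x',t_j)=b_{j+1}$ for $1\le j\le m$.

Substitute $0$ for $x$. By tameness $t_j$ becomes a closed term, hence an endpoint. The term $w_j(0,x',z)$ therefore witnesses $b_{j+1}(0,x')\to b_j(0,x')$. After renaming the variable, we get
$$x\rightsquigarrow b_j(0,x)\quad\text{for all }j.\tag{5.2}$$

Suppose first that $\varepsilon_{j-1}\neq\varepsilon_j$ for some $j$. Then the equation $\gamma_{j-1}(t_{j-1})=\gamma_j(e_j)$ forces $b_j=\rho_j(x,x',e_j)$. By tameness $b_j(0,x)$ is an endpoint, so (5.2) gives the return property. The same argument applies if the sign changes along $c^-$.

We may thus assume that the sign is constant along both walks. Since $x\ne x'$, it is $+$ along $c^+$ and $-$ along $c^-$. The first steps of the two walks agree after restriction along $\delta$, and so
$$w_1(x,x,z)=\rho_1(x,x,z).$$
The condition on the start of a walk now gives $b_1(x,x)=\rho_1(x,x,e_1)=\eta_1(x,x,e_1)$. Hence
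$$x\ \rightsquigarrow\ b_1(0,x)\ \to\ b_1(x,x)=\eta_1(x,x,e_1)\ \rightsquigarrow\ 0 .$$
The first relation is (5.2). The second is witnessed by $b_1(z,x)$, with $e=0$ and $t=x$. The third is witnessed by the last coordinates of the steps of $c^+\delta$. $\square$

*Proof of Theorem 16.* By Lemmas 14 and 17 there is a natural choice of elements $s(\ell)\in E_P(\ell,0)$. Let $(c^\pm,\psi^\pm)$ and $(c^0,\psi^0)$ be the labels of $s(\ell^\pm)$ and $s(\ell^0)$ at the identity. By naturality, $(c^0,\psi^0)$ is also the label of $s(\ell^\pm)$ at $\delta$. Consider the decidable statement
$$\delta\notin\psi^+,\quad\delta\notin\psi^-,\quad\text{and both }c^+\text{ and }c^-\text{ are tame}.\tag{5.3}$$

We claim that $P$ implies (5.3). If $P$ holds, then $\ell^\pm=\ell^0\pi$, so $s(\ell^\pm)=s(\ell^0)\pi$. The sieve $\psi^0$ does not contain $\pi$, since it does not contain $\pi\delta=\mathrm{id}$. By (5.1),
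$$(c^\pm,\psi^\pm)=(c^0\pi,\ \pi^*\psi^0).$$
The walk $c^0\pi$ is tame, and $\delta\notin\pi^*\psi^0$. This proves the claim.

So if (5.3) fails we have $\neg P$. Suppose that it holds. Then (5.1) gives $c^+\delta=c^0=c^-\delta$.

Choose representatives for the finitely many elements of $L_P$ occurring in $c^+$ and $c^-$. We know that these are walks, that they end at $(\ell^\pm,0)$, and that they agree along $\delta$. These facts amount to finitely many equations between terms and finitely many equations in $L_P$. By Definition 12, for each of the latter either $P$ holds or the same equation holds in $L_\bot$.

As there are only finitely many, either $P$ holds or all of them hold in $L_\bot$. In the second case the representatives define walks as in Lemma 18, and $\square$ has the return property. $\square$

## 6. The Frobenius property for diagonal cofibrations

In this section we show that, for the basic cube categories, excluded middle is the only obstruction once diagonals are cofibrations.

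**Theorem 19.** *Let $\square$ be basic and suppose that $\Phi$ has diagonals. The following are equivalent.*

1. *The Frobenius property holds.*
2. *Every fibration is unbiased.*
3. *Excluded middle holds.*

Proposition 8 gives (1) ⇔ (2), and Theorem 16 together with Example 10 gives (1) ⇒ (3). It remains to construct coercions using excluded middle. We first do so one stage at a time, and then make the results natural by induction on dimension.

Throughout this section $\square$ and $\Phi$ are as in the theorem. For a fibration $A$, let $Q$ be the cubical set of triples $(\gamma,r,a)$ with $a\in A(\gamma r)$. A *solution* of such a triple is a section $\sigma$ over $\gamma$ with $\sigma(r)=a$. A coercion is thus a natural choice of solutions.

### 6.1. Coercion at a single stage

**Lemma 20.** *A fibration structure on $A$ determines a solution $G(q)$ of every $q\in Q(I^n)$, such that $G(q\theta)=G(q)\theta$ for all automorphisms $\theta$ of $I^n$.*

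*Proof.* Let $q=(\gamma,r,a)$. If $r$ is an endpoint, we take the lift of $a$ from $r$.

Otherwise $r$ is a literal, and there is an isomorphism $I^n\cong I^{n-1}\times I$ which turns it into the last variable $x$. We can then regard $q$ as given at stage $I^{n-1}$ by a map $\gamma\colon I\times I\to\Gamma$ and elements $a(x)\in A(\gamma(x,x))$. We need $\sigma(x,y)\in A(\gamma(x,y))$ with $\sigma(x,x)=a(x)$.

Let $b(y)$ be the lift of $a(0)$ along $\gamma(0,-)$ from $0$. Let $c(x,y)$ be the lift of $b(y)$ along $\gamma(-,y)$ from $0$. The sections $c(x,x)$ and $a(x)$ agree at $x=0$, so Lemma 5 gives paths $p(x)\colon c(x,x)\sim a(x)$. Put
$$\sigma(x,y)=\mathsf{hcom}[\,y=x\mapsto p(x)\,]\ c(x,y).$$

This construction is internal, hence natural in $I^{n-1}$. An automorphism of a cube permutes the variables and possibly reverses some of them. Two choices of the isomorphism therefore differ by a map $\theta'\times I$. It follows that $G(q)$ does not depend on the choice, and that it commutes with automorphisms. $\square$

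### 6.2. Skeleta

Let $\partial I^n$ be the sieve of maps into $I^n$ which factor through $I^{n-1}$, with $\partial I^0$ empty. A map lies outside $\partial I^n$ exactly when its components are literals in $n$ distinct variables. Such a map has a section, and it is an automorphism if its domain is $I^n$.

The sieve $\partial I^n$ is invariant under automorphisms. It is the union of the sieves $(x_i=0)$, $(x_i=1)$ and, for $i\neq j$, $(x_i=x_j)$ and, if there is a reversal, $(x_i=\neg x_j)$. So it belongs to $\Phi$.

Let $Q_n\subseteq Q$ be generated by $Q(I^n)$, and put $Q_{-1}=\emptyset$. These form an increasing sequence with union $Q$. Call $q\in Q(I^n)$ *nondegenerate* if it is not in $Q_{n-1}$. The next lemma is a form of the Eilenberg–Zilber lemma; compare [7].

**Lemma 21.** *Assume excluded middle, and let $S$ be a natural choice of solutions on $Q_{n-1}$. Suppose we are given solutions $S(q)$ of the nondegenerate $q\in Q(I^n)$, such that*

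- *$S(q\theta)=S(q)\theta$ for all automorphisms $\theta$, and*
- *$S(q)f=S(qf)$ for all $f\in\partial I^n$.*

*Then these extend uniquely to a natural choice of solutions on $Q_n$.*

*Proof.* By excluded middle, an element of $Q_n$ either lies in $Q_{n-1}$ or has the form $qf$ with $q$ nondegenerate and $f\notin\partial I^n$. These cases are exclusive, since $f$ has a section. In the second case we must put $S(qf)=S(q)f$.

To see that this is well defined, let $qf=q'f'$ be two such presentations. Let $g$ be the section of $f$ which sets the variables not used by $f$ to $0$. Then $q=q'f'g$, so $\theta=f'g$ lies outside $\partial I^n$ and is an automorphism. In particular $f'$ uses only variables used by $f$, whence $f'=f'gf=\theta f$. Therefore
$$S(q)f=S(q'\theta)f=S(q')\theta f=S(q')f'.$$

Naturality along $h$ is immediate if $fh\notin\partial I^n$, and follows from the second assumption otherwise. $\square$

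*Proof of Theorem 19.* Assume excluded middle, and fix a fibration structure on $A$. Put $A^{(0)}=A$ and $A^{(k+1)}=\mathsf{Path}\,A^{(k)}$, with the structures given by Lemma 5. Let $Q^{(k)}$ be the corresponding cubical sets of triples. We construct natural choices of solutions $S^{(k)}$ on $Q^{(k)}_n$ by recursion on $n$, for all $k$ simultaneously.

Suppose this has been done for $n-1$, and let $q=(\gamma,r,a)\in Q^{(k)}(I^n)$ be nondegenerate. Lemma 20 gives a solution $\sigma=G(q)$. On the sieve $\partial I^n$ we have a second solution $u$, given by $f\mapsto S^{(k)}(qf)$.

On $\partial I^n$ we therefore have the line $z\mapsto(\gamma z,\sigma z,uz)$ in the base of $A^{(k+1)}$. Over its point $r$ lies the constant path at $a$. These data define a map
$$\partial I^n\to Q^{(k+1)}.$$
It lands in $Q^{(k+1)}_{n-1}$, because $\partial I^n$ is generated by its elements at stage $I^{n-1}$. Applying $S^{(k+1)}$ gives paths $H(z)\colon\sigma(z)\sim u(z)$ on $\partial I^n$, with $H(r)$ constant.

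Define $S^{(k)}(q)$ by the correction (2.1), with $\varphi=\partial I^n$. This is a solution of $q$ which restricts to $u$ on $\partial I^n$. It commutes with automorphisms, because $G$ does, $\partial I^n$ is invariant, and all other ingredients are natural. So Lemma 21 completes the recursion step.

Taking the union over $n$ for $k=0$ gives a coercion for $A$. Proposition 8 now gives (1). $\square$

Classically every sieve is decidable, so we may take all monomorphisms as cofibrations. With this choice, Awodey [3] constructs a model structure on cartesian cubical sets whose fibrations are the unbiased fibrations.

**Corollary 22 (ZFC).** *A map is a fibration in this model structure if and only if it has the right lifting property against the inclusions*
$$C\times I\cup D\times\{e\}\ \subseteq\ D\times I$$
*for all monomorphisms $C\subseteq D$ and both endpoints $e$. These inclusions therefore generate the trivial cofibrations.*

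*Proof.* These inclusions are the boxes for $\Phi=\Omega$, so Theorem 19 applies. $\square$

In the terminology of Cisinski [10], the fibrations of this model structure are exactly the naive fibrations for the cylinder $-\times I$.

## 7. Conclusion

We have determined when filling from the endpoints supports dependent function types. For the cube categories of Example 2 the answer is as follows.

| Cube category | Cofibrations | Frobenius property |
|---|---|---|
| with a connection | any classifier | provable |
| cartesian, with or without reversal | faces | false |
| cartesian, with or without reversal | containing diagonals | equivalent to excluded middle |

Since IZF does not prove excluded middle, a constructive treatment of cartesian cubical sets cannot use the class of all biased fibrations as its types. A stronger filling condition, such as those of [1, 8], is needed.

The closest positive result is that of Cavallo and Sattler [9], who show that biased and unbiased fibrations agree in the presence of one connection. Theorem 11 weakens their hypothesis to the return property, and Theorem 16 shows that constructively it cannot be weakened further. Theorem 19 obtains the same agreement classically, with no connection at all. Its induction on skeleta is in the spirit of the classical comparison between ordinary and uniform fibrations by Gambino and Sattler [14].

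The closest negative results concern simplicial sets. Bezem, Coquand and Parmann [5] and Parmann [17] use Kripke models to show that closure of Kan complexes under exponentials has no constructive proof. The idea of exploiting cells whose degeneracy is undecidable comes from this work, and taking a quotient that depends on a proposition goes back to Diaconescu [13]. Our setting differs in that the fillers are already uniform, which is the condition that removes the simplicial obstruction in the known cubical models.

Two questions remain. We have not determined which other cube categories without the return property have the Frobenius property classically, since the proof in Section 6 depends on the Eilenberg–Zilber lemma. We have also used throughout that cofibrations are decidable, and we do not know the constructive strength of the Frobenius property when all monomorphisms are cofibrations.
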